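\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=1.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb R}\def\bN{\mathbb N}\def\bQ{\mathbb Q}\def\bE{\mathbb E}
\def\cF{\mathscr F}\def\cG{\mathscr G}\def\cH{\mathscr H}
\def\eps{\varepsilon}\def\<{\langle}\def\>{\rangle}
\def\wh{\widehat}\def\wt{\widetilde}
\def\Ind#1{\mathbf 1_{\{#1\}}}

\begin{document}

\title{The roughness exponent of volatility and its model-free\\ recovery from option prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
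\maketitle

\begin{abstract}
The roughness of volatility is inferred sometimes from its realized trajectory and sometimes from short-dated options. We prove that the two agree, without a model for the volatility. Let the asset price be a positive local martingale with c\`adl\`ag volatility $\sigma$ and jumps of finite variation, and let $\Sigma_t(T)$ be the at-the-money implied volatility. Our main result bounds the time averages of $|\sigma_T-\sigma_t|^p$ and $|\Sigma_t(T)-\sigma_t|^p$ in terms of each other, almost surely. In particular, the mean square of the first difference is of order $(T-t)^{2H}$ if and only if the mean square of the second one is. This holds for all $H<1/2$ under a second-moment condition, and for all $H<1/4$ with no integrability condition. Neither threshold can be raised. We deduce that the at-the-money term structure determines the roughness exponent of a rough H\"older continuous volatility path. We also show that a power-law skew forces a power-law term structure, and we construct strongly consistent estimators of the roughness exponent from calendar spreads. The proof rests on a martingale with values in a Sobolev space of functions of the strike.
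\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 91G20, 60G17, 60G44, 60F15, 62G05

\section{Introduction}

The case for rough volatility rests on two kinds of evidence. The first comes from time series. Gatheral et al.~\cite{GJR} found that increments of volatility over a lag $\tau$ scale like $\tau^H$, with $H$ close to $0.1$. But volatility has to be estimated from returns, and the estimation error can itself look rough \cite{ContDas}. The second kind comes from options. In fractional models, the implied volatility skew at time to maturity $\tau$ is of order $\tau^{H-1/2}$ \cite{ALV,Fukasawa17}, so $H$ can be read from quoted prices. Within such a model the two exponents coincide because one parameter governs both. In this paper we ask whether they have to coincide when no model is assumed.

For the trajectory, a model-free notion of roughness was introduced by Han and Schied~\cite{HS}. For $x\in C[0,1]$, put
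$$\<x\>_n^{(p)}:=\sum_{k=0}^{2^n-1}\big|x((k+1)2^{-n})-x(k2^{-n})\big|^p .$$
Then $x$ has the \emph{roughness exponent} $R$ if these sums tend to zero for $p>1/R$ and to infinity for $p<1/R$. Pathwise estimators of $R$ exist when $x$ is observed \cite{HS,ContDas26}, and when the data are integrated or realized variances~\cite{HS2}.

For options, the results we know of are of two types. Those of the first type recover $H$ within a class of fractional models. Al\`os and Shiraya~\cite{AS} use volatility swaps. Chong and Todorov~\cite{CT} use portfolios of options across strikes, in a general class of Volterra-type models with jumps. Those of the second type lead from the path to the options. At-the-money implied volatility converges to spot volatility \cite{Durrleman,MKN}. In the work closest to ours, Fukasawa \cite{Fukasawa21,Fukasawa26} shows that a H\"older bound on volatility limits the skew: if $\sigma$ is positive and H\"older continuous of an order above $H\in(0,1/2)$, then at almost every expiry the implied volatilities near the money are within $o(\tau^H)$ of spot volatility \cite[Theorem 3.1]{Fukasawa26}. This leaves open the converse, which is what identification requires. Can volatility be rough without the options showing it? The skew need not show it, since any deterministic volatility has a flat smile. More seriously, an option price averages over possible futures, and fluctuations can cancel in the average.

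Our main result, Theorem~\ref{thm main}, says that roughness cannot be hidden from the \emph{term structure} of at-the-money implied volatility. Almost surely, the $L^p$-modulus of continuity of the realized volatility path and the $L^p$-distance between implied and spot volatility control each other. Nothing is assumed about the dynamics of volatility or about its dependence on the price. As a consequence, realized and implied power laws are equivalent (Corollary~\ref{cor power}), and the roughness exponent is a function of option prices (Theorem~\ref{thm exponent}). Section~\ref{sec main} states these results and shows by examples that their ranges cannot be enlarged.

The key estimate is proved in Section~\ref{sec martingale}. Viewed as a function of the strike, the expected hedging error of an option is a martingale in a Sobolev space. This forces implied volatility to vary no faster than a martingale on time scales below its maturity. If a rough spot volatility stayed close to implied volatility, it would inherit this regularity, which is impossible. Section~\ref{sec proof} makes this quantitative and almost sure. The iteration over scales used there follows the pattern of Bernstein's inverse theorem in approximation theory \cite[Chapter 7]{DL}.

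In Section~\ref{sec dyadic} we pass to dyadic $p^{\text{th}}$ variations. In Section~\ref{sec skew} we return to the skew and obtain a constraint that links it to the term structure. Finally, Section~\ref{sec estimation} gives two strongly consistent estimators of the roughness exponent that use finitely many option quotes and no volatility proxy.

\section{Realized and implied roughness: definitions and main results}\label{sec main}

Let $(\Omega,\cF,(\cF_t)_{t\in[0,1]},\bQ)$ satisfy the usual conditions and carry an $(\cF_t)$-Brownian motion $B$. We write $\bE_t$ for conditional expectation given $\cF_t$. Interest rates are zero, and the asset price is a strictly positive local martingale of the form
\begin{equation}\label{eq price}
S_t=S_0e^{X_t+Y_t},\qquad X_t:=\int_0^t\sigma_s\,dB_s-\frac12\int_0^t\sigma_s^2\,ds .
\end{equation}
Here $\sigma\ge0$ is adapted and c\`adl\`ag, and $Y$ is adapted, c\`adl\`ag and of finite variation, with $Y_0=0$. If $S$ is continuous, then $Y=0$. Options are priced under $\bQ$. Our results hold almost surely, so they apply under every real-world measure that is absolutely continuous with respect to $\bQ$.

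Fix a standardized moneyness $z\in\bR$. The at-the-money case is $z=0$, but any other value will do. With $N$ standard normal, put
$$P(y,w):=\bE\big[(1-e^{y+\sqrt wN-w/2})^+\big],\qquad F(\tau,v):=P(-z\sqrt\tau,v^2\tau).$$
Thus $F(\tau,v)$ is the Black--Scholes price, per unit of strike, of a put with log-moneyness $z\sqrt\tau$. If $\varphi$ denotes the standard normal density, then
\begin{equation}\label{eq vega}
\partial_vF(\tau,v)=\sqrt\tau\,\varphi\big(z/v+v\sqrt\tau/2\big).
\end{equation}
For $0\le t<T\le1$ and $\tau=T-t$, the \emph{implied volatility} $\Sigma_t(T)\in[0,\infty)$ is defined by
\begin{equation}\label{eq iv}
F(\tau,\Sigma_t(T))=\bE_t\big[(1-e^{-z\sqrt\tau}S_T/S_t)^+\big].
\end{equation}
It exists because $S$ is a strictly positive supermartingale. We fix a version that is jointly measurable in $(t,T,\omega)$. By Fubini's theorem, the integrals below do not depend on this choice.

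\begin{definition}\label{def WJ}
Let $\Delta_n:=\{(t,T):0\le t<T\le1,\ T-t\le2^{-n}\}$ and $|a|_*:=|a|\wedge1$. For $p\ge1$ and $n\ge1$, the \emph{realized} and the \emph{implied $p^{\text{th}}$ variation} of volatility are
$$W_n^{(p)}:=4^n\iint_{\Delta_n}|\sigma_T-\sigma_t|^p\,dT\,dt\qquad\text{and}\qquad J_n^{(p)}:=4^n\iint_{\Delta_n}|\Sigma_t(T)-\sigma_t|_*^p\,dT\,dt .$$
\end{definition}

The area of $\Delta_n$ lies between $2^{-n-1}$ and $2^{-n}$. So both quantities are comparable to $2^n$ times an average, just like $\<\sigma\>_n^{(p)}$. For $H\in(0,1)$, the bound $W_n^{(p)}=O(2^{n(1-pH)})$ says that $\sigma$ belongs to the Besov space $B^H_{p,\infty}$. We drop the superscript when $p$ is clear. Some of our statements use the following condition.
\begin{enumerate}
\item[(I)] We have $\bE[\sup_t\sigma_t^2]<\infty$. Moreover, there is a progressive process $\mu\ge0$ such that $\bE\int_0^1\mu_s^2\,ds<\infty$ and $\bE_t|Y_T-Y_t|\le\bE_t\int_t^T\mu_s\,ds$ for all $t<T$.
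\end{enumerate}
For continuous $S$, only the first requirement is present. We set
$$e_n:=n^2\quad\text{if (I) holds},\qquad e_n:=n^22^{n/2}\quad\text{otherwise.}$$

\begin{theorem}\label{thm main}
Let $p\ge2$. Almost surely on $\{\inf_t\sigma_t>0\}$, for every $\eps>0$ there is a finite random constant $C$ such that for all $n\ge1$,
\begin{align}
J_n^{(p)}&\le C\big(W_n^{(p)}+e_n\big),\label{eq direct}\\
W_n^{(p)}&\le C\sum_{k=1}^n2^{\eps(n-k)}\big(J_k^{(p)}+e_k\big).\label{eq inverse}
\end{align}
\end{theorem}

Inequality \eqref{eq direct} is an $L^p$-counterpart of Fukasawa's bound. The main point is \eqref{eq inverse}, which bounds the fluctuations of the path that actually occurs by option prices. Although $\eps$ appears in it, nothing is lost for power laws.

\begin{corollary}\label{cor power}
Let $p\ge2$. Suppose that $0<H<1/(2p)$, or that $0<H<1/p$ and {\rm(I)} holds. Put $\gamma:=1-pH$. Almost surely on $\{\inf_t\sigma_t>0\}$:
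\begin{enumerate}[{\rm(a)}]
\item $W_n^{(p)}=O(2^{\gamma n})$ if and only if $J_n^{(p)}=O(2^{\gamma n})$;
\item $W_n^{(p)}\asymp2^{\gamma n}$ if and only if $J_n^{(p)}\asymp2^{\gamma n}$;
\item $\frac1n\log_2W_n^{(p)}\to\gamma$ if and only if $\frac1n\log_2J_n^{(p)}\to\gamma$.
\end{enumerate}
\end{corollary}

For $p=2$, part (b) says that the mean-square scaling law of \cite{GJR} holds for the path exactly when it holds for the term structure. For general $p$, the admissible range ends at $H=1/p$, and this is the relation that defines the roughness exponent. This leads to the following notion.

\begin{definition}
The \emph{implied roughness exponent} is
$$R^{\rm imp}:=1\Big/\inf\Big\{p\ge2:\limsup_{n\uparrow\infty}\tfrac1n\log_2J_n^{(p)}\le0\Big\}\in[0,\tfrac12].$$
\end{definition}

As in \cite{HS}, let $q^*:=\sup\{p>0:\limsup_n\<\sigma\>_n^{(p)}=\infty\}$, with $\sup\emptyset:=0$. This equals $1/R$ if $\sigma$ has the roughness exponent $R$. We call $x\in C[0,1]$ \emph{monofractal with exponent $R\in(0,1)$} if
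\begin{equation}\label{eq mono}
\lim_{n\uparrow\infty}\tfrac1n\log_2\<x\>_n^{(p)}=1-pR\qquad\text{for all }p\ge1.
\end{equation}
By \cite[Theorem 2.4 and Proposition 3.1]{HS}, property \eqref{eq mono} holds whenever $x$ has the roughness exponent $R\in(0,1)$ and satisfies the reverse Jensen condition of that paper. It is preserved under bi-Lipschitz transformations of the values of $x$.

\begin{theorem}\label{thm exponent}
The following assertions hold almost surely on $\{\inf_t\sigma_t>0\}$.
\begin{enumerate}[{\rm(a)}]
\item Assume {\rm(I)}. If the path $\sigma$ is H\"older continuous of some positive order, then $R^{\rm imp}=1/(q^*\vee2)$. In particular, if it also has a roughness exponent $R$, then $R^{\rm imp}=R\wedge\frac12$.
\item If the path $\sigma$ is monofractal with exponent $R<1/2$, then $1-\frac1n\log_2J_n^{(1)}\to R$. Condition {\rm(I)} is not needed here.
\end{enumerate}
\end{theorem}

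\begin{remark}
The interval $[0,1]$ can be replaced by any deterministic subinterval. So if volatility may reach zero, the results apply on each rational interval on which it stays away from zero. Jumps of infinite variation, however, cannot be admitted. For constant $\sigma$ and stable-like jumps of index $\beta\in(1,2)$, the at-the-money difference $\Sigma_t(T)-\sigma$ is of order $(T-t)^{1-\beta/2}$ \cite{FGH}. Separating this effect from roughness takes further information, as in~\cite{CT}.
\end{remark}

The next two examples show that the thresholds in Corollary~\ref{cor power} cannot be raised. In both, $Y=0$.

\begin{example}[The threshold $1/p$]\label{ex cutoff}
Let $p\ge2$, $H\in(1/p,1]$ and $d:=(pH-1)/(p-1)$. Let $\Gamma$ be the distribution function of the natural measure on a self-similar Cantor set of dimension $d$, with $\Gamma(t)=t$ if $d=1$. Then $\Gamma$ is $d$-H\"older and is constant on all but $O(2^{dn})$ dyadic intervals of generation $n$. Take $\sigma_t=2+\sin B'_{\Gamma(t)}$ for a Brownian motion $B'$ independent of $B$, in the filtration generated by $B$ and $B'\circ\Gamma$.

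With $\bar v:=\tau^{-1}\int_t^T\sigma_s^2\,ds$ and $f(w):=F(\tau,\sqrt w)/\sqrt\tau$, we have $f(\Sigma_t(T)^2)=\bE_tf(\bar v)$. By \eqref{eq vega}, $f'$ is Lipschitz and bounded away from $0$ and $\infty$ on $[1,9]$, uniformly in $\tau$. It\^o's formula gives
$$|\bE_t[\bar v-\sigma_t^2]|+\bE_t[(\bar v-\sigma_t^2)^2]\le C(\Gamma(T)-\Gamma(t)).$$
Hence $|\Sigma_t(T)-\sigma_t|\le C(\Gamma(T)-\Gamma(t))$, and so $J_n^{(p)}=O(2^{-nd(p-1)})=O(2^{n(1-pH)})$.

On the other hand, $W_n^{(2)}$ converges in probability to half the quadratic variation of $\sigma$ (see \cite{RV}), which is positive. H\"older's inequality gives $W_n^{(2)}\le C(W_n^{(p)})^{2/p}2^{dn(1-2/p)}$. So $\limsup_n2^{nd(p/2-1)}W_n^{(p)}>0$ almost surely, and Corollary~\ref{cor power}~(a) fails for this $H$.
\end{example}

\begin{example}[The threshold $1/(2p)$]\label{ex peso}
Here we use rare pulses of volatility, a device also found in \cite[Section 4]{Fukasawa26}. Let $z=0$. For each large $n$, choose $N_n:=\lfloor2^{n/2}/n^2\rfloor$ intervals $I=[a,a+2^{-n}]$ in $[0,1]$, all of them disjoint. Attach to each a Bernoulli variable $\chi_I$ with mean $2^{-n/2}/P(0,1)$, revealed at time $a+2^{-n}/3$. These variables are independent of each other and of $B$. Let $\psi\ge0$ be smooth and supported in $(1/3,2/3)$, with $\int\psi^2=1$. Put $\sigma_t=1+\chi_I2^{n/2}\psi(2^n(t-a))$ on $I$, and $\sigma_t=1$ outside these intervals.

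Almost surely only finitely many $\chi_I$ equal one, so $\sigma$ is smooth. But if $t$ is in the first third of $I$ and $T$ in the last, then the price \eqref{eq iv} is at least $2^{-n/2}\ge P(0,4\tau)$. Hence $\Sigma_t(T)\ge2=\sigma_t+1$, and $J_n^{(p)}\ge N_n/9$ for all $p$. So without (I), the error $e_n$ is optimal up to a power of $n$, and Corollary~\ref{cor power}~(a) fails for every $H\in(1/(2p),1]$.
\end{example}

\section{A Sobolev-valued martingale behind implied volatility}\label{sec martingale}

In this section we assume that, for some constant $K\ge2$,
\begin{equation}\label{eq bounded}
Y=0\qquad\text{and}\qquad1/K\le\sigma\le K .
\end{equation}
The constants $c,C$ are deterministic. They depend only on $K$, $p$, $z$ and the parameter $\lambda$ introduced below. By \eqref{eq vega},
\begin{equation}\label{eq vega bounds}
c\sqrt\tau\le\partial_vF(\tau,v)\le\sqrt\tau,\qquad|\partial_\tau\partial_vF(\tau,v)|\le C/\sqrt\tau\qquad\text{for }0<\tau\le1,\ \tfrac1{2K}\le v\le2K.
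\end{equation}
If $g_w$ is the centered Gaussian density with variance $w$, then
\begin{equation}\label{eq gamma}
\partial_wP(y,w)=\tfrac12(\partial_y^2-\partial_y)P(y,w)=\tfrac12g_w(y-w/2),\qquad|\partial_yP|\le1 .
\end{equation}
We start with the hedging-error formula of El Karoui et al.~\cite{EJS}.

\begin{lemma}\label{lem hedge}
Let $t<T$, $\tau=T-t$ and $k_t:=X_t+z\sqrt\tau$. Let $b$ be $\cF_t$-measurable with values in $[1/K,K]$. Then $\Sigma_t(T)\in[1/K,K]$ and
\begin{equation}\label{eq hedge}
F(\tau,\Sigma_t(T))-F(\tau,b)=\bE_t\int_t^T(\sigma_s^2-b^2)\,\partial_wP\big(X_s-k_t,b^2(T-s)\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $P(X_s-k_t,b^2(T-s))$ for $s\in[t,T)$, and let $s\uparrow T$. By \eqref{eq gamma}, the stochastic integral has a bounded integrand, and the drift is the integrand in \eqref{eq hedge}, which is $O((T-s)^{-1/2})$. This gives \eqref{eq hedge}. The choices $b=1/K$ and $b=K$ give the bounds on $\Sigma_t(T)$.
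\end{proof}

The next proposition is the central estimate of the paper. It bounds the variation of implied volatility at a small lag $\delta$ by the oscillation of $\sigma$ over the whole life of the option. The roughness of $\sigma$ at lag $\delta$ does not enter.

\begin{proposition}\label{prop core}
Let $p\ge2$, $\lambda\in(0,1)$, $0<\delta\le\theta$ and $[t_0,t_0+4\theta]\subset[0,1]$. Let $b$ be $\cF_{t_0}$-measurable with values in $[1/K,K]$. Then
$$\bE_{t_0}\int_{t_0+3\theta}^{t_0+4\theta}\!\int_{t_0}^{t_0+\theta}\big|\Sigma_{t+\delta}(T)-\Sigma_t(T)\big|^p\,dt\,dT\le C\theta\Big(\frac\delta\theta\Big)^\lambda\,\bE_{t_0}\int_{t_0}^{t_0+4\theta}|\sigma_s-b|^p\,ds .$$
\end{proposition}

\begin{proof}
\emph{Step 1: the martingale.} Let $\cH$ be the Sobolev space $H^{\lambda+1/2}(\bR)$, with the rescaled Hilbert norm $\|f\|:=\|f(\sqrt\theta\,\cdot)\|_{H^{\lambda+1/2}}$. The Sobolev embedding gives
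\begin{equation}\label{eq sobolev}
|f(k)|\le C\|f\|,\qquad|f(k')-f(k)|\le C\big(|k'-k|/\sqrt\theta\big)^\lambda\|f\| .
\end{equation}
We have $g_w(\sqrt\theta x)=\theta^{-1/2}g_{w/\theta}(x)$. Moreover, $\int(1+\xi^2)^{\lambda+1/2}e^{-r\xi^2}d\xi\le Cr^{-1-\lambda}$ for $0<r\le4K^2$. Hence
$$\|g_w\|\le C\theta^{-1/2}(w/\theta)^{-(1+\lambda)/2}\qquad\text{for }0<w\le4K^2\theta .$$
Fix $T\in[t_0+3\theta,t_0+4\theta]$. For $s\in[t_0,T)$, define the random function of the log-strike
$$f_s(k):=\theta^{-1/2}(\sigma_s^2-b^2)\,\partial_wP\big(X_s-k,b^2(T-s)\big).$$
The norm of $\cH$ is invariant under translations and reflection. So \eqref{eq gamma} yields
\begin{equation}\label{eq fs}
\|f_s\|\le\frac C\theta|\sigma_s-b|\Big(\frac{T-s}\theta\Big)^{-(1+\lambda)/2},\qquad\text{and we put}\quad U(T):=\int_{t_0}^T\|f_s\|\,ds .
\end{equation}
Since $\lambda<1$, the singularity is integrable and $U(T)$ is bounded. Young's convolution inequality gives
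\begin{equation}\label{eq young}
\int_{t_0+3\theta}^{t_0+4\theta}U(T)^p\,dT\le C\int_{t_0}^{t_0+4\theta}|\sigma_s-b|^p\,ds .
\end{equation}
Define the $\cH$-valued processes
$$M_t:=\bE_t\int_{t_0}^Tf_s\,ds,\qquad D_t:=M_t-\int_{t_0}^tf_s\,ds=\bE_t\int_t^Tf_s\,ds .$$
Then $M$ is a martingale, and both $\|M_t\|$ and $\|D_t\|$ are at most $U_t:=\bE_tU(T)$. Evaluation at an $\cF_t$-measurable point is an inner product with a bounded $\cF_t$-measurable element of $\cH$, so it commutes with $\bE_t$. Lemma~\ref{lem hedge} therefore becomes
\begin{equation}\label{eq rep}
\int_b^{\Sigma_t(T)}\partial_vF(T-t,v)\,dv=\sqrt\theta\,D_t(k_t).
\end{equation}

\emph{Step 2: increments of implied volatility.} Let $t\in[t_0,t_0+\theta]$ and $t'=t+\delta$. Both $T-t$ and $T-t'$ lie in $[\theta,4\theta]$. From \eqref{eq vega bounds}, \eqref{eq sobolev} and \eqref{eq rep} we get $|\Sigma_t(T)-b|\le CU_t$. Subtracting \eqref{eq rep} at $t$ from \eqref{eq rep} at $t'$ gives
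$$\int_{\Sigma_t(T)}^{\Sigma_{t'}(T)}\partial_vF(T-t',v)\,dv=\sqrt\theta\big(D_{t'}(k_{t'})-D_t(k_t)\big)+\int_b^{\Sigma_t(T)}\big(\partial_vF(T-t,v)-\partial_vF(T-t',v)\big)\,dv .$$
By \eqref{eq vega bounds}, the last integral is at most $C\delta\theta^{-1/2}U_t$ in absolute value. Next, write
$$D_{t'}(k_{t'})-D_t(k_t)=(D_{t'}-D_t)(k_{t'})+\big(D_t(k_{t'})-D_t(k_t)\big)$$
and apply the two bounds in \eqref{eq sobolev}. Using \eqref{eq fs} with $T-s\ge\theta$, we obtain
\begin{equation}\label{eq three}
|\Sigma_{t'}(T)-\Sigma_t(T)|\le C\|M_{t'}-M_t\|+\frac C\theta\int_t^{t'}|\sigma_s-b|\,ds+CU_t\bigg(\Big(\frac{|k_{t'}-k_t|}{\sqrt\theta}\Big)^\lambda+\frac\delta\theta\bigg).
\end{equation}

\emph{Step 3: integration.} For $p\ge2$, Clarkson's inequality in a Hilbert space states that
$$\|\tfrac{x+y}2\|^p+\|\tfrac{x-y}2\|^p\le\tfrac12(\|x\|^p+\|y\|^p).$$
Take $x=M_{t'}$ and $y=M_t$. Jensen's inequality gives $\bE_t\|\frac{x+y}2\|^p\ge\|y\|^p$. So, with $\phi(t):=\bE_{t_0}\|M_t\|^p$,
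$$\bE_{t_0}\|M_{t'}-M_t\|^p\le2^{p-1}\big(\phi(t+\delta)-\phi(t)\big).$$
Since $0\le\phi\le\bE_{t_0}U(T)^p$, the integral of the right-hand side over $t\in[t_0,t_0+\theta]$ is at most $C\delta\,\bE_{t_0}U(T)^p$.

By Jensen's inequality and Fubini's theorem, the $p^{\text{th}}$ power of the second term in \eqref{eq three} integrates to at most $C(\delta/\theta)^p\int_{t_0}^{t_0+2\theta}|\sigma_s-b|^p\,ds$.

In the third term, $U_t$ is $\cF_t$-measurable, and $\bE_t|k_{t'}-k_t|^{\lambda p}\le C\delta^{\lambda p/2}$ by the Burkholder--Davis--Gundy inequality. Its contribution is thus at most $C\theta(\delta/\theta)^{\lambda p/2}\bE_{t_0}U(T)^p$. As $p\ge2$, we have shown that
$$\bE_{t_0}\int_{t_0}^{t_0+\theta}|\Sigma_{t+\delta}(T)-\Sigma_t(T)|^p\,dt\le C\Big(\frac\delta\theta\Big)^\lambda\,\bE_{t_0}\Big[\theta\,U(T)^p+\int_{t_0}^{t_0+2\theta}|\sigma_s-b|^p\,ds\Big].$$
Integrating over $T$ and using \eqref{eq young} completes the proof.
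\end{proof}

Proposition~\ref{prop core} also explains, without a model, why the time series of implied volatility looks smoother than that of spot volatility. This bias was studied in a fractional model by Livieri et al.~\cite{LMPR}.

\section{From conditional expectations to trajectories}\label{sec proof}

To turn conditional estimates into almost sure ones, we use the following variant of an inequality of Freedman~\cite{Freedman}.

\begin{lemma}\label{lem comp}
Let $(\cG_j)$ be a filtration, $L\in\bN$ and $a,\Lambda>0$. For finitely many $j$, let $\xi_j,\eta_j\in[0,\Lambda]$ be $\cG_{j+L}$-measurable, with $\bE[\xi_j|\cG_j]\le a\bE[\eta_j|\cG_j]$. Then, for $x>0$,
$$\bQ\Big(\sum_j\xi_j\ge2a\sum_j\eta_j+3L(1+2a)\Lambda x\Big)\le Le^{-x}.$$
\end{lemma}

\begin{proof}
Let $\zeta_j:=\xi_j-2a\eta_j$ and $\Lambda':=(1+2a)\Lambda$. Then $|\zeta_j|\le\Lambda'$, and
$$\bE[\zeta_j|\cG_j]\le-a\bE[\eta_j|\cG_j],\qquad\bE[\zeta_j^2|\cG_j]\le3a\Lambda'\bE[\eta_j|\cG_j].$$
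Since $e^u\le1+u+u^2$ for $|u|\le1$, we get $\bE[e^{\zeta_j/(3\Lambda')}|\cG_j]\le1$. By successive conditioning and Markov's inequality, the sum of the $\zeta_j$ over one residue class modulo $L$ is at least $3\Lambda'x$ with probability at most $e^{-x}$. A union bound over the $L$ classes finishes the proof.
\end{proof}

We will always take $x=n$ at scale $2^{-n}$ and apply the Borel--Cantelli lemma.

\begin{proposition}\label{prop bounded}
Under \eqref{eq bounded}, Theorem~\ref{thm main} holds with $n$ in place of $e_n$.
\end{proposition}

\begin{proof}
Write $\theta=2^{-n}$, $I_j=[j\theta,(j+1)\theta)$ and $\cG_j=\cF_{j\theta\wedge1}$.

\emph{Proof of \eqref{eq direct}.} Lemma~\ref{lem hedge} with $b=\sigma_t$, together with \eqref{eq vega bounds} and \eqref{eq gamma}, gives
$$|\Sigma_t(t+\tau)-\sigma_t|\le C\,\bE_t\int_0^1|\sigma_{t+x\tau}-\sigma_t|(1-x)^{-1/2}\,dx .$$
Let $\ell=\theta\wedge(1-t)$. The dilation $f\mapsto f(x\,\cdot)$ has norm at most $x^{-1/p}$ on $L^p(0,\ell)$, and $\int_0^1x^{-1/p}(1-x)^{-1/2}dx$ is finite. So the inequalities of Jensen and Minkowski yield
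$$\int_t^{t+\ell}|\Sigma_t(T)-\sigma_t|^p\,dT\le C\,\bE_t\int_t^{t+\ell}|\sigma_T-\sigma_t|^p\,dT .$$
Let $\xi_j$ and $\eta_j$ be the contributions of $t\in I_j$ to $J_n$ and to $W_n$. They are $\cG_{j+2}$-measurable and at most $K^p$, and we have just seen that $\bE[\xi_j|\cG_j]\le C\bE[\eta_j|\cG_j]$. Lemma~\ref{lem comp} gives $J_n\le C(W_n+n)$ for all large $n$, almost surely.

\emph{Proof of \eqref{eq inverse}.} It suffices to treat a fixed $\eps\in(0,1)$. Put $\lambda=1-\eps/2$. Let $m\in\bN$, $n\ge3$ and $h=2^{-m}\theta$. With $\omega(\delta)^p:=\int_0^{1-\delta}|\sigma_{t+\delta}-\sigma_t|^p\,dt$, we have
$$W_{n+m}=h^{-2}\int_0^h\omega(\delta)^p\,d\delta .$$
The times $t\notin[\theta,1-3\theta)$ contribute at most $4K^p2^m$ to this expression. For $t\in I_j$ with $1\le j\le2^n-4$, we use
$$|\sigma_{t+\delta}-\sigma_t|^p\le3^{p-1}\big(|\Sigma_{t+\delta}(T)-\sigma_{t+\delta}|^p+|\Sigma_t(T)-\sigma_t|^p+|\Sigma_{t+\delta}(T)-\Sigma_t(T)|^p\big)$$
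and average over $T\in I_{j+3}$. The pairs $(t,T)$ and $(t+\delta,T)$ lie in $\Delta_{n-2}$, and $|\Sigma-\sigma|\le K|\Sigma-\sigma|_*$. Therefore
\begin{equation}\label{eq split}
W_{n+m}\le C2^m(J_{n-2}+1)+3^{p-1}\sum_{j=1}^{2^n-4}\xi_j,
\end{equation}
where now
$$\xi_j:=\frac1{h^2\theta}\int_0^h\!\int_{I_{j+3}}\!\int_{I_j}|\Sigma_{t+\delta}(T)-\Sigma_t(T)|^p\,dt\,dT\,d\delta .$$
Apply Proposition~\ref{prop core} with $t_0=j\theta$, taking for $b$ the average of $\sigma$ over $I_{j-1}$. By Jensen's inequality,
$$\bE[\xi_j|\cG_j]\le C2^{m(1-\lambda)}\bE[\eta_j|\cG_j],\qquad\text{where}\quad\eta_j:=\theta^{-2}\int_{I_{j-1}}\int_{j\theta}^{(j+4)\theta}|\sigma_s-\sigma_r|^p\,ds\,dr .$$
The variables $\xi_j$ and $\eta_j$ are $\cG_{j+4}$-measurable and at most $4K^p2^m$. Since $\omega(5\delta)\le5\omega(\delta)$,
$$\sum_j\eta_j\le\theta^{-2}\int_0^{5\theta}\omega(\delta)^p\,d\delta\le5^{p+1}W_n .$$
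Lemma~\ref{lem comp} and \eqref{eq split} now show that, almost surely for all large $n$,
$$W_{n+m}\le C_02^{\eps m/2}W_n+C_1(J_{n-2}+n).$$
Here $C_0$ is deterministic and does not depend on $m$. Fix $m$ so large that $C_0\le2^{\eps m/2}$. After replacing $C_1$ by a finite random constant, we have
$$W_{n+m}\le2^{\eps m}W_n+C_1(J_{n-2}+n)\qquad\text{for all }n\ge3 .$$
Iterate this down to an index below $m+3$. The result is $W_n\le C\sum_{k=1}^n2^{\eps(n-k)}(J_k+k)$, where the initial value is absorbed by the term $k=1$.
\end{proof}

We now remove the assumption \eqref{eq bounded}. The exit-time comparison is similar to the one in \cite[Appendix A]{Fukasawa26}. For an integer $K\ge2$, let $\sigma^K:=(\sigma\vee K^{-1})\wedge K$. We mark with a superscript $K$ all objects of the model with volatility $\sigma^K$ and $Y=0$. Let $\|Y\|_t$ be the variation of $Y$ on $[0,t]$, and put
$$\rho:=\inf\{t:\sigma_t\notin[1/K,K]\text{ or }\|Y\|_t>K\},\qquad\Omega_K:=\{\rho=\infty\}.$$
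The events $\Omega_K$ increase to $\{\inf_t\sigma_t>0\}$. On $\Omega_K$ we have $\sigma=\sigma^K$, but option prices in the two models need not agree.

\begin{lemma}\label{lem local}
Let $p\ge1$. Almost surely on $\Omega_K$,
$$\big|(J_n^{(p)})^{1/p}-(J_n^{(p),K})^{1/p}\big|^p=o(n^22^{n/2}).$$
If $p\ge2$ and {\rm(I)} holds, the left-hand side is $o(n^2)$.
\end{lemma}

\begin{proof}
By Minkowski's inequality, on $\Omega_K$ the left-hand side is at most
$$E_n:=4^n\iint_{\Delta_n}\Ind{t<\rho}|\Sigma_t(T)-\Sigma^K_t(T)|_*^p\,dT\,dt .$$
Let $\pi$ and $\pi^K$ be the prices \eqref{eq iv} in the two models. Since $\Sigma^K\in[1/K,K]$ and $F$ is increasing in $v$, the bound \eqref{eq vega bounds} gives
\begin{equation}\label{eq price to vol}
|\Sigma_t(T)-\Sigma^K_t(T)|_*\le C|\pi-\pi^K|/\sqrt\tau .
\end{equation}
The payoff in \eqref{eq iv} takes values in $[0,1]$ and is a $1$-Lipschitz function of the log-return. On $\{\rho>T\}$, the processes $X$ and $X^K$ agree up to time $T$. Hence, on $\{t<\rho\}$,
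$$|\pi-\pi^K|\le\bE_t[A_T-A_t],\qquad\text{where}\quad A_t:=\Ind{\rho\le t}+\|Y\|_t\wedge K .$$
Every nonnegative nondecreasing function $A$ satisfies $\int_0^{1-\tau}(A_{t+\tau}-A_t)\,dt\le\tau A_1$. Using $|a|_*^p\le|a|_*$, we get
$$\bE[E_n]\le C4^n\int_0^{2^{-n}}\tau^{1/2}\,d\tau\le C2^{n/2}.$$

Under (I), take instead $A_t:=(K+\sup_s\sigma_s)^2\Ind{\rho\le t}+\int_0^t\mu_s^2\,ds$, so that $\bE[A_1]<\infty$. Put $y:=\bE_t[A_T-A_t]$. On $\{t<\rho\}$, the It\^o isometry and the Cauchy--Schwarz inequality give
$$|\pi-\pi^K|\le\Big(\bE_t\!\int_t^T(\sigma_s-\sigma_s^K)^2ds\Big)^{1/2}+\frac12\bE_t\!\int_t^T|\sigma_s^2-(\sigma^K_s)^2|\,ds+\bE_t\!\int_t^T\mu_s\,ds\le2\sqrt{\tau y}+\tau y .$$
By \eqref{eq price to vol}, $|\Sigma_t(T)-\Sigma_t^K(T)|_*^p\le Cy$ for $p\ge2$. So $\bE[E_n]\le C\bE[A_1]$.

In either case, $E_n$ divided by the asserted rate has summable expectations. It therefore tends to zero almost surely.
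\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
On $\Omega_K$ we have $W_n=W_n^K$. Lemma~\ref{lem local} gives $J_n\le C(J_n^K+e_n)$ and $J_n^K\le C(J_n+e_n)$. Apply Proposition~\ref{prop bounded} to $\sigma^K$, and let $K\uparrow\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor power}]
By the assumption on $H$, there are $0<\eps<\gamma'<\gamma$ with $e_n=O(2^{\gamma'n})$. Part (a) follows from \eqref{eq direct} and \eqref{eq inverse} by summing a geometric series. The same argument transfers the upper bounds in (b) and (c). Lower bounds pass from $J_n$ to $W_n$ by \eqref{eq direct}.

To pass them from $W_n$ to $J_n$, note that $J_{k+1}\le4J_k$, because $\Delta_{k+1}\subset\Delta_k$. So \eqref{eq inverse} gives, for $1\le L<n$,
$$W_n\le C\sum_{k\le n-L}2^{\eps(n-k)}J_k+CL8^LJ_{n-L}+C2^{\gamma'n}.$$
In case (b), the first term is at most $C2^{\gamma n-(\gamma-\eps)L}$. For a large fixed $L$ it is less than $W_n/2$, and we get $J_{n-L}\ge c2^{\gamma n}$ for all large $n$. In case (c), take $L=\lceil\kappa n\rceil$ for a small $\kappa>0$. The first and third terms are then negligible against $W_n$, so $J_{n-L}\ge2^{(\gamma-3\kappa)n-o(n)}$. Since $n-L$ takes all large values, we can conclude by letting $\kappa\downarrow0$.
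\end{proof}

\section{The connection with dyadic $p^{\text{th}}$ variation}\label{sec dyadic}

For $x\in C[0,1]$ and $p\ge1$, write $V_n:=\<x\>_n^{(p)}$, and define $W_n$ from $x$ as in Definition~\ref{def WJ}. The following deterministic lemma is a finite-scale form of the Besov norm equivalences in \cite{CKR,Rosenbaum}.

\begin{lemma}\label{lem dyadic}
\begin{enumerate}[{\rm(a)}]
\item We have $W_n^{1/p}\le2\sum_{j\ge0}2^{-j/p}V_{n+j}^{1/p}$.
\item If $x$ is $\alpha$-H\"older, there is a constant $C$ such that $V_n^{1/p}\le C\sum_{j=n}^NW_j^{1/p}+C2^{n/p-\alpha N}$ for all $N\ge n$.
\item If $x$ is monofractal with exponent $R$, then $\frac1n\log_2W_n\to1-pR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_m$ be the piecewise linear interpolation of $x$ on the grid of mesh $2^{-m}$. For $\delta\le2^{-n}$,
$$\|x_n(\cdot+\delta)-x_n\|_{L^p(0,1-\delta)}\le\delta\|x_n'\|_{L^p}\le(2^{-n}V_n)^{1/p}.$$
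On each dyadic interval of generation $m$, the function $x_{m+1}-x_m$ is a tent. Its height is half the difference of the two increments of generation $m+1$ in that interval. Hence $\|x_{m+1}-x_m\|_{L^p}^p\le2^{-m-1}V_{m+1}$. Summing over $m\ge n$ and integrating over $\delta$ gives the claim.

(b) Write $x_I$ for the mean of $x$ over $I$. If $I$ is dyadic of generation $j$ and $I'$ is one of its halves, then $|x_{I'}-x_I|^p\le2\cdot4^j\iint_{I\times I}|x(s)-x(t)|^p\,ds\,dt$. Summed over $I$, these bounds give at most $4W_j$. Now let $I$ have generation $n$. Let $u$ be its left endpoint, and let $I^j$ be its dyadic subinterval of generation $j$ that contains $u$. Then
$$|x(u)-x_I|\le\sum_{j=n}^{N-1}|x_{I^{j+1}}-x_{I^j}|+C2^{-\alpha N}.$$
The same holds at the right endpoint. Take $\ell^p$-norms over $I$.

(c) The upper bound follows from (a), since $R>0$. For the lower bound, apply \eqref{eq mono} with a large exponent. It shows that the increments of generation $n$ are $O(2^{-\alpha n})$ for each $\alpha<R$. By chaining, $x$ is $\alpha$-H\"older. Given $\kappa>0$, choose $\alpha<R$ with $\alpha(1+\kappa)>R$, and use (b) with $N=\lceil(1+\kappa)n\rceil$. The last term in (b) is negligible, and $W_j\le4^{j-n}W_n$. Hence $W_n\ge2^{(1-pR-2\kappa)n-o(n)}$, and we let $\kappa\downarrow0$.
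\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm exponent}]
We discard a null set outside of which the results of Section~\ref{sec proof} hold for all $K$ and all rational $p$.

(a) Since $J_n^{(p)}$ is nonincreasing in $p$, it suffices to consider rational $p\ge2$. If $p>q^*$, then $V_n=\<\sigma\>_n^{(p)}$ is bounded. So $W_n$ is bounded by Lemma~\ref{lem dyadic}~(a), and $J_n=O(n^2)$ by \eqref{eq direct}.

Now let $\sigma$ be $\alpha$-H\"older, and fix an integer $L\ge1/(\alpha p)$. Lemma~\ref{lem dyadic}~(b) with $N=Ln$, combined with \eqref{eq inverse}, shows that for each $\eps>0$,
\begin{equation}\label{eq V by J}
V_n\le C2^{\eps n}\Big(1+\max_{k\le Ln}J_k\Big).
\end{equation}
H\"older continuity also gives
\begin{equation}\label{eq gain}
\<\sigma\>_n^{(p)}\ge c\,2^{\alpha(p'-p)n}\<\sigma\>_n^{(p')}\qquad\text{for }p'>p .
\end{equation}
If $p<q^*$, we can choose $p'>p$ such that $\<\sigma\>_n^{(p')}$ is unbounded. Then $V_n$ grows exponentially along a subsequence, and \eqref{eq V by J} forces $\limsup_n\frac1n\log_2J_n>0$.

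(b) We argue on $\Omega_K$. The model with volatility $\sigma^K$ satisfies (I). By Lemma~\ref{lem dyadic}~(c) and Corollary~\ref{cor power}~(c), we have $J_n^{(p),K}=2^{(1-pR+o(1))n}$ for rational $p\in[2,1/R)$. Fix such a $p>2$, and put $\kappa=1/(p-1)$. H\"older's inequality gives
\begin{equation}\label{eq holder}
J_n^{(1),K}\le2^{n/2}\big(J_n^{(2),K}\big)^{1/2}\qquad\text{and}\qquad J_n^{(2),K}\le\big(J_n^{(1),K}\big)^{1-\kappa}\big(J_n^{(p),K}\big)^{\kappa}.
\end{equation}
Together these yield $J_n^{(1),K}=2^{(1-R+o(1))n}$. By Lemma~\ref{lem local}, $J_n^{(1)}$ differs from this by $o(n^22^{n/2})$, which is negligible because $R<1/2$.
\end{proof}

\section{The connection with the implied volatility skew}\label{sec skew}

If $\sigma$ is deterministic, then $\Sigma_t(T)^2=\tau^{-1}\int_t^T\sigma_s^2\,ds$ for every $z$. The skew then vanishes, while $\sigma$ can have any roughness exponent \cite[Examples 2.8 and 2.9]{HS}. So roughness does not imply a steep skew. The opposite implication does hold. To state it, we display the moneyness and write $\Sigma^z$. A skew of order $\tau^{H-1/2}$ corresponds to $\Sigma^z-\Sigma^{z'}$ being of order $\tau^H$.

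\begin{corollary}\label{cor skew}
Let $z\ne z'$ and $H\in(0,1/2)$. The following holds almost surely on $\{\inf_t\sigma_t>0\}$. Suppose that
$$\liminf_{t\uparrow T}(T-t)^{-H}\big|\Sigma^z_t(T)-\Sigma^{z'}_t(T)\big|>0$$
for all $T$ in a set of positive Lebesgue measure. Then:
\begin{enumerate}[{\rm(a)}]
\item $\liminf_n2^{-(1-2H)n}W_n^{(2)}>0$. If $\sigma$ is continuous and has a roughness exponent $R$, then $R\le H$.
\item If $H<1/4$ or {\rm(I)} holds, the at-the-money implied variation satisfies $\limsup_n2^{-(1-2H)n}J_n^{(2)}>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fatou's lemma, $4^n\iint_{\Delta_n}|\Sigma_t^z(T)-\Sigma_t^{z'}(T)|_*\,dT\,dt\ge c2^{(1-H)n}$ for all large $n$. So the same lower bound holds for the sum of the two quantities $J_n^{(1)}$ that belong to $z$ and $z'$. By Lemma~\ref{lem local} and $H<1/2$, on $\Omega_K$ it also holds for the sum of the two quantities $J_n^{(1),K}$. The first inequality in \eqref{eq holder} and Proposition~\ref{prop bounded} now give $W_n^{(2)}\ge c2^{(1-2H)n}$ for all large $n$.

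By H\"older's inequality, $W_n^{(p)}$ is then unbounded for $2\le p<1/H$. By Lemma~\ref{lem dyadic}~(a), so is $\<\sigma\>_n^{(p)}$. Hence $R\le H$.

If (b) failed, then \eqref{eq inverse} at the money would give $W_n^{(2)}=o(2^{(1-2H)n})$, contradicting (a).
\end{proof}

Fukasawa \cite[Corollary 3.2]{Fukasawa26} shows that a power-law skew on a set of expiries of positive measure excludes H\"older continuity of order above $H$. Part (a) excludes the larger spaces $B^r_{2,\infty}$ for $r>H$. Part (b) is a constraint on option prices themselves: an exploding skew cannot coexist with an at-the-money term structure that is flat to higher order.

\section{Model-free estimation from calendar spreads}\label{sec estimation}

The implied variation involves spot volatility and a continuum of quotes. We now remove both. For each $n$, draw $2^n$ points $(t_i,T_i)$ uniformly from $\Delta_n$, independently of each other and of the market. Form the sum of calendar spreads
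$$Z_n^{(p)}:=\sum_{i=1}^{2^n}\Big|\Sigma_{t_i}(T_i)-\Sigma_{t_i}\Big(\frac{t_i+T_i}2\Big)\Big|_*^p ,$$
and define
$$\wh R_n:=1-\frac1n\log_2Z_n^{(1)},\qquad\wt R_n:=1\Big/\inf\Big\{p\ge2:\max_{k\le n}Z_k^{(p)}\le n^3\Big\}.$$
The first estimator is an option-based analogue of the Gladyshev estimator studied in \cite{HS}. The second one locates the critical exponent directly.

\begin{theorem}\label{thm estimators}
The following assertions hold almost surely on $\{\inf_t\sigma_t>0\}$.
\begin{enumerate}[{\rm(a)}]
\item If $\sigma$ is monofractal with exponent $R<1/2$, then $\wh R_n\to R$.
\item Assume {\rm(I)}. If $\sigma$ is H\"older continuous of some positive order and has the roughness exponent $R$, then $\wt R_n\to R\wedge\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a rational $p\ge1$, and let
$$\wt J_n:=4^n\iint_{\Delta_n}\big|\Sigma_t(T)-\Sigma_t(\tfrac{t+T}2)\big|_*^p\,dT\,dt .$$
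Given the market, the summands of $Z_n$ are i.i.d.\ in $[0,1]$, and the mean of $Z_n$ lies in $[\wt J_n,2\wt J_n]$. Apply Lemma~\ref{lem comp} to the summands and their means, in both orders. Almost surely,
\begin{equation}\label{eq sample}
Z_n\le C(\wt J_n+n)\qquad\text{and}\qquad\wt J_n\le C(Z_n+n).
\end{equation}
The map $(t,T)\mapsto(t,\frac{t+T}2)$ sends $\Delta_n$ into $\Delta_{n+1}$ and halves areas. So Minkowski's inequality gives
\begin{equation}\label{eq spread}
\big|\wt J_n^{\,1/p}-J_n^{1/p}\big|\le(J_{n+1}/2)^{1/p}.
\end{equation}
By iteration,
\begin{equation}\label{eq telescope}
J_n^{1/p}\le\sum_{j=0}^{\ell-1}2^{-j/p}\wt J_{n+j}^{\,1/p}+2^{-\ell/p}J_{n+\ell}^{1/p}\qquad\text{for all }\ell\in\bN .
\end{equation}

(a) Take $p=1$. Theorem~\ref{thm exponent}~(b) states that $J_n=2^{(1-R+o(1))n}$. By \eqref{eq spread}, $\wt J_n$ obeys the same upper bound. Since $\wt J_{n+j}\le4^j\wt J_n$, inequality \eqref{eq telescope} gives $J_n\le2^\ell\wt J_n+2^{-\ell}J_{n+\ell}$. For $\ell=\lceil\kappa n\rceil$ with $\kappa>0$, the last term is negligible because $R>0$. Letting $\kappa\downarrow0$ gives $\wt J_n=2^{(1-R+o(1))n}$. The claim now follows from \eqref{eq sample}.

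(b) Since $Z_k^{(p)}$ is nonincreasing in $p$, it again suffices to consider rational $p\ge2$. If $p>1/R$, then $J_n=O(n^2)$, as in the proof of Theorem~\ref{thm exponent}~(a). So $Z_n=O(n^2)$ by \eqref{eq spread} and \eqref{eq sample}, and $1/\wt R_n\le p$ for all large $n$.

Now let $2\le p<1/R$, and take $\alpha$ and $L$ as in \eqref{eq V by J}. By \eqref{eq direct} and H\"older continuity, $J_N\le C(2^{(1-\alpha p)N}+N^2)$. With $\ell=Ln$, the last term in \eqref{eq telescope} is therefore bounded. Combining \eqref{eq V by J}, \eqref{eq telescope} and \eqref{eq sample}, we obtain for every $\eps>0$ that
$$\<\sigma\>_n^{(p)}\le C2^{\eps n}\Big(n+\max_{k\le L(L+1)n}Z_k\Big).$$
Choose $p'\in(p,1/R)$ in \eqref{eq gain}. Since $\<\sigma\>_n^{(p')}\to\infty$, there is $c>0$ with $\<\sigma\>_n^{(p)}\ge2^{cn}$ for all large $n$. Taking $\eps<c$, we see that $\max_{k\le n}Z_k>n^3$ for all large $n$. Hence $1/\wt R_n\ge p$ eventually, which completes the proof.
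\end{proof}

\begin{remark}
Theorem~\ref{thm estimators} assumes exact quotes at arbitrarily short maturities, and it gives no rate of convergence. Also, our results determine the roughness exponent only when it is below $1/2$. Example~\ref{ex cutoff} with $d=1$ shows that a diffusive volatility can have a term structure as flat as that of a smooth one. We leave open whether the term structure identifies an exponent that is known to exceed $1/2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Freedman} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
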